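\documentclass[12pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\newcommand\be{\begin{equation}}
\newcommand\ee{\end{equation}}
\newcommand\bk[2]{\langle #1|#2\rangle}
\newcommand\ptc{{$\cal PT$}-symmetric}
\newcommand\cP{{\cal P}}
\newcommand\sG{{\sf G}}
\newcommand\sS{{\sf S}}
\newcommand\re{\operatorname{Re}}
\newcommand\im{\operatorname{Im}}
\newcommand\sgn{\operatorname{sgn}}
\begin{document}
\noindent{\Large \sf The Gram Matrix of the Bender--Boettcher Oscillators}\\ \\
\noindent Claude. Autonomous unpublished manuscript \\ \\

\parbox{13cm}{\small {\bf Abstract}:
If the eigenstates of a \ptc\ Hamiltonian with real spectrum form a
basis, their Gram matrix is inverted by changing signs. The
eigenstates of $p^2-(ix)^N$ do not form a basis, and for $N=3$ the
expansion behind this rule is shown to diverge. The rule is
nevertheless proved for every real $N>2$, as an identity between
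unbounded self-adjoint operators. The eigenstates are complete, they
satisfy a Parseval identity, and they determine a unique operator
$\cal C$. On the real line these results cover the whole range
$2<N<4$, which proves a conjecture of Bagarello and Ku\.zel for this
family.}
\\ \\

The standard examples of \ptc\ Hamiltonians with real spectrum are
the oscillators of Bender and Boettcher \cite{bb},
\be \label{ham}
H=-\frac{d^2}{dx^2}-(ix)^N \, , \qquad N>2 \, .
\ee
The eigenstates $\phi_n$ of such a system are orthonormal in the
indefinite product defined by parity $\cP$, so that their duals
$\psi_n$ are known explicitly \cite{weigert1},
\be \label{dual}
\bk{\phi_m}{\cP\phi_n}=s_n\delta_{mn} \, , \qquad
\psi_n=s_n\cP\phi_n \, , \qquad s_n=\pm1 \, .
\ee
Assuming that the two families resolve the identity, Weigert
\cite{weigert2} deduced that the Gram matrix
$\sG_{mn}=\bk{\phi_m}{\phi_n}$ satisfies
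\be \label{inv}
\sG^{-1}=\sS\sG\sS \, , \qquad \sS=\mbox{diag}(s_0,s_1,\ldots) \, ,
\ee
and that the duals have the expansion
\be \label{series}
\psi_n=\sum_m s_ms_n\sG_{mn}\,\phi_m \, .
\ee

This assumption fails already for $p^2+ix^3$. Its eigenstates are
complete but are not a Riesz basis \cite{sk}, and the norms of its
spectral projectors grow exponentially \cite{henry}. For general $N$
even completeness is a problem. On the real line the numerical range
of $H$ is a sector of opening $(N-2)\pi$, and the classical
Keldysh--Lidskii argument \cite{gk} reaches only up to $N=1+\sqrt5$.
Completeness is quoted in \cite{bk} for all $N<4$, but we know of no
earlier proof beyond the classical range.

Completeness would not be enough in any case. A complete sequence
obeying (\ref{dual}) is said to be of the {\em first type}
\cite{kks,bk} if $\phi_n=e^{Q/2}e_n$ and $\psi_n=e^{-Q/2}e_n$, with
an orthonormal basis $e_n$ and a self-adjoint $Q$ which anticommutes
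with $\cP$. Sequences without this property exist \cite{kks}, and it
will be seen that (\ref{inv}) is false for them. The property is known
for bases, for the shifted harmonic oscillator, and for models
obtained from Hermitian ones by an explicit multiplier \cite{kks,bk}.
Bagarello and Ku\.zel, whose motivating example is (\ref{ham}) with
$2<N<4$, conjectured that it holds whenever $\cal PT$-symmetry is
unbroken \cite{bk}.

To treat all $N>2$ together, put
\be
\tau=\frac{\pi}{N+2} \, , \quad \sigma=\pi-4\tau \, , \quad
\nu=\frac{N+2}{2} \, , \quad \rho=\frac{\nu}{N}<1 \, ,
\ee
and define $H$ on a wedge-shaped contour $\Gamma$, as in
\cite{wedge}:
\be \label{contour}
x(t)=t\,e^{-i\chi\sgn t} \, , \quad t\in\mathbb R \, , \qquad
\chi=\frac\sigma2-\alpha \, , \quad 0\le\alpha\le\frac\sigma2 \, ,
\quad N\alpha<4\tau \, .
\ee
These conditions imply $\alpha<\tau$. The value $\alpha=0$, allowed
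for every $N$, gives the centres of the Stokes wedges of \cite{bb}.
The value $\alpha=\sigma/2$ gives the {\em real line} and is allowed
exactly when $N<4$. The Hilbert space is $L^2(\Gamma,|dx|)$. The
domain of $H$ consists of those $f$ for which $f$ and $df/dx$ are
locally absolutely continuous and $f$, $df/dx$, $|x|^{N/2}f$, $Hf$ are
square integrable. Parity is the self-adjoint involution
$(\cP f)(x(t))=e^{i\chi\sgn t}f(x(-t))$, and
$({\cal PT}f)(x(t))=\overline{f(x(-t))}$. With the bilinear form
$(f,g)=\int_\Gamma fg\,dx$ one has $\bk{f}{\cP g}=({\cal PT}f,g)$.

The eigenvalues $E_0<E_1<\ldots$ are positive \cite{ddt}. They are
algebraically simple, and $\cal PT$-invariant eigenstates can be
normalized to obey (\ref{dual}) with $s_n=(-1)^n$. For polynomial
potentials see \cite{trinh,ramond}; the argument is repeated below
because its formulas are needed. From now on $\sG$ denotes the
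self-adjoint operator in $\ell^2$ defined by the closure of the form
$\sum\bar a_m\sG_{mn}a_n$ on finite sequences. The result of this
paper is the following.

\medskip
{\em For every $N>2$ and every contour (\ref{contour}):
\begin{itemize}
\item[(i)] The eigenstates are complete, and
\be \label{parseval}
\bk gf=\sum_n\bk g{\phi_n}\bk{\psi_n}f
\ee
whenever the sequences $\bk g{\phi_n}$ and $\bk{\psi_n}f$ are square
summable.
\item[(ii)] The operator $\sG$ exists, and Eq.~(\ref{inv}) holds with
equality of domains. If $\sG_{[j]}$ is the section $m,n\le j$ of the
Gram matrix, then $(\sG_{[j]}^{-1})_{mn}\to(-1)^{m+n}\sG_{mn}$ as
$j\to\infty$.
\item[(iii)] Exactly one positive self-adjoint operator $\eta$
satisfies $\eta\phi_n=\psi_n$ for all $n$. It obeys
$\cP\eta\cP=\eta^{-1}$, and the vectors $\eta^{1/2}\phi_n$ form an
orthonormal basis. Thus the eigenstates are of the first type, with
$Q=-\log\eta$.
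\item[(iv)] $\log\sG_{nn}=\pi n\cot(\pi/N)+O(\log n)$, so the
eigenstates are never a basis. For $p^2+ix^3$ on the real line, the
series (\ref{series}) diverges for every $n$.
\end{itemize}}

The main work lies in (i). We cut $\Gamma$ at the origin, which
reduces the resolvent, up to a Dirichlet part, to its value at $x=0$.
This scalar function is bounded on two rays which may lie inside the
numerical range of $H$. A first Phragm\'en--Lindel\"of argument then
limits its growth near the spectrum. That growth is cancelled exactly
by the decay of a Wronskian, and a second Phragm\'en--Lindel\"of
argument gives (\ref{parseval}). The idea of estimating a Weyl
solution on a ray inside the numerical range comes from work on
completeness on the half-line \cite{tumanov}.

Three standard facts about the equation $-y''+z^Ny=\mu y$ will be
used. First \cite{sibuya,ddt}, it has a solution $y(z,\mu)$, entire in
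$\mu$, with
\be \label{asy}
y\sim z^{-N/4}e^{-z^\nu/\nu} \, , \qquad
y'\sim-z^{N/4}e^{-z^\nu/\nu}
\ee
as $z\to\infty$ in closed subsectors of $|\arg z|<3\tau$. It is real
for $z>0$ and real $\mu$, and $y,y'$ have limits at $z=0$ which do not
depend on the direction. Second \cite{ddt},
\be \label{prod}
D(\mu)\equiv y(0,\mu)=D(0)\prod_j(1-\mu/\mu_j) \, , \qquad D(0)>0 \, ,
\ee
where the $\mu_j>0$ are the Dirichlet eigenvalues of $-d^2/dt^2+t^N$
on the half-line. Their counting function $n(r)$ is a positive
multiple of $r^\rho$ up to $O(1)$ \cite{titchmarsh}. Inserting this
into $\log[D(-z)/D(0)]=z\int_0^\infty n(r)\,dr/[r(r+z)]$ gives, for
some $b>0$,
\be \label{logD}
\log D(-z)=b\,z^\rho+O(\log|z|)
\ee
in closed subsectors of $|\arg z|<\pi$. Third \cite{everitt}, along
every non-real ray the Weyl function satisfies
\be \label{weyl}
M(\mu)\equiv-y'(0,\mu)/D(\mu)\sim\sqrt{-\mu} \, .
\ee
Below, $C$ and $K$ are constants which may change from line to line.

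The {\em first step} collects estimates on the half-line. For
$|\alpha|<\tau$ let
\[
A_\alpha=-e^{-2i\alpha}\frac{d^2}{dt^2}+e^{iN\alpha}t^N
\]
be the Dirichlet operator in $L^2(0,\infty)$ defined by its form. Its
numerical range lies in the sector $\Sigma_\alpha$ spanned by
$e^{-2i\alpha}$ and $e^{iN\alpha}$, whose opening is less than $\pi$.
By the Lax--Milgram lemma, $A_\alpha^{-1}=A_0^{-1/2}BA_0^{-1/2}$ with
$B$ bounded, so its singular values are $O(j^{-1/\rho})$. By
(\ref{asy}), the eigenvalues of $A_\alpha$ are the $\mu_j$. For other
$\mu$, the function $w(t)=y(e^{i\alpha}t,\mu)/D(\mu)$ solves the
differential equation $A_\alpha w=\mu w$ with $w(0)=1$. Take a real
weight $\xi$ with $\xi(0)=1$, put $u=\xi w$, multiply the equation by
$\xi^2\bar w$ and integrate by parts:
\begin{multline} \label{energy}
e^{-2i\alpha}\int_0^\infty\Big(|u'|^2-|\xi'w|^2
 +2i\xi'\im(u'\bar w)\Big)dt \\
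+\int_0^\infty(e^{iN\alpha}t^N-\mu)|u|^2dt=e^{-i\alpha}M(\mu) \, .
\end{multline}
On a non-real ray outside $\Sigma_\alpha$, the numbers
$e^{-2i\alpha}$, $e^{iN\alpha}$ and $-\mu$ lie in a fixed open
half-plane. Hence, using (\ref{weyl}) and (\ref{energy}) with $\xi=1$,
\be \label{outside}
\|(A_\alpha-\mu)^{-1}\|=O(|\mu|^{-1}) \, , \qquad
\|w\|^2=O(|\mu|^{-1/2})
\ee
along such a ray. Norms control pointwise values, because $|v(t)|$ is
bounded by the norms of $v$ and $v''$ in $L^2(t,t+1)$. For
$|\mu|\ge1$, the restriction $v$ of $y$ to any ray therefore obeys
\be \label{point}
|v(t)|\le C|\mu|(1+t)^N\|v\|_{L^2(t,t+1)} \, .
\ee

A Dirichlet condition at $x=0$ turns $H$ into
$e^{i\sigma}A_\alpha\oplus e^{-i\sigma}A_{-\alpha}$, the two summands
being complex conjugates of each other. Call its resolvent
$R_D(\lambda)$. By (\ref{contour}), the sector
$e^{i\sigma}\Sigma_\alpha$ lies in $0\le\arg\lambda<\pi$. We claim
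that, for some $c_1>0$,
\be \label{RD}
\|R_D(\lambda)\|\le C|\lambda|^{N/2} \quad\mbox{in}\quad
\Lambda=\{\re\lambda\ge1,\ |\im\lambda|\le c_1(\re\lambda)^{-N/2}\} \, .
\ee
By the Neumann series it suffices to take $\lambda\ge1$. If
$\alpha<\sigma/2$, Eq.~(\ref{outside}) applies. If $\alpha=\sigma/2$,
the equation to be solved is $-u''+(e^{i\theta}t^N-\lambda)u=f$,
$u(0)=0$, with $\theta=(N-2)\pi/2\in(0,\pi)$. The imaginary and real
parts of its scalar product with $u$ give
\[
\|t^{N/2}u\|^2\le C\|f\|\|u\| \, , \qquad
\|u'\|^2\le\lambda\|u\|^2+C\|f\|\|u\| \, .
\]
Splitting the half-line at $t=a$ shows that
$\|u\|^2\le a^2\|u'\|^2+a^{-N}\|t^{N/2}u\|^2$. The choice
$a^2=1/(2\lambda)$ proves (\ref{RD}).

The {\em second step} is an estimate which remains valid inside
$\Sigma_\alpha$. For $0\le\alpha<\tau$ and every sufficiently small
$\delta>0$,
\be \label{key}
\|w\|\to0 \quad\mbox{as}\quad \mu\to\infty \, , \quad
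\arg\mu=2\tau-\delta \, .
\ee
To derive it, let $0<\delta\le\tau$. Since $\rho(\pi-2\tau)=\pi/2$,
Eq.~(\ref{logD}) gives
\be \label{smallD}
\log|D(\mu)|=-b\sin(\rho\delta)\,|\mu|^\rho+O(\log|\mu|) \, ,
\ee
so $y(0,\mu)$ and $y'(0,\mu)$ tend to zero. We bound $y$ on the rays
$\arg z=\tau$ and $\arg z=0$, and then between them.

The function $v(t)=y(e^{i\tau}t,\mu)$ solves
$v''=-(t^N+e^{2i\tau}\mu)v$, and its current $\im(\bar vv')$ tends to
$-1$ at infinity by (\ref{asy}). Integrating the derivative of the
current gives
\[
|\mu|\sin(4\tau-\delta)\,\|v\|^2=1+\im(\bar vv')(0)=O(1) \, .
\]
On the real ray use (\ref{energy}) with $\alpha=0$ and the Agmon
weight $\xi=e^{\kappa t^\nu}$, where $\kappa=c/(4\nu)$ and
$c=\sin(\tau/2)$. The angle between $1$ and $-\mu$ is at most
$\pi-\tau$. After multiplication by a suitable phase, the terms
without $\xi'$ thus have real part at least
$c(\|u'\|^2+\|t^{N/2}u\|^2+|\mu|\|u\|^2)$. Since
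$\xi'w=\kappa\nu t^{N/2}u$, the terms with $\xi'$ are at most
$\frac c2(\|u'\|^2+\|t^{N/2}u\|^2)$ in modulus. Hence
$c|\mu|\|u\|^2\le|M|$, and $\|e^{\kappa t^\nu}y\|=|D|\,\|u\|=O(1)$.

As $z^\nu$ is imaginary for $\arg z=\tau$, it follows from
(\ref{point}) that $y(z,\mu)e^{\kappa z^\nu}(1+z)^{-N}$ is $O(|\mu|)$
on both rays. Between them it tends to zero at infinity, because
$\kappa<1/\nu$. The maximum principle yields
\be \label{between}
|y(e^{i\alpha}t,\mu)|\le C|\mu|(1+t)^Ne^{-\kappa't^\nu} \, , \qquad
\kappa'=\kappa\cos(\nu\alpha)>0 \, .
\ee
Define $\ell$ by $(2\ell)^N=c/2$ and put $t_0=\ell|\mu|^{1/N}$, so
that $t_0^\nu=\ell^\nu|\mu|^\rho$. Neither $\kappa'$ nor $\ell$
depends on $\delta$. We may therefore require
$2b\sin(\rho\delta)<\kappa'\ell^\nu$, and then (\ref{smallD}) and
(\ref{between}) give $\|w\|_{L^2(t_0,\infty)}\to0$.

For the remaining interval use (\ref{energy}) with $\xi=1$ on
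$[0,t_0]$, $\xi=0$ beyond $2t_0$, and $\xi$ linear in between. The
angle between $e^{-2i\alpha}$ and $-\mu$ is again at most $\pi-\tau$,
and $t^N\le c|\mu|/2$ on the support of $u$. Thus
\[
c\|u'\|^2+\frac c2|\mu|\|u\|^2
\le|M|+\|\xi'w\|^2+2\|\xi'w\|\|u'\| \, .
\]
The last term is at most $c\|u'\|^2+\|\xi'w\|^2/c$, and
$\|\xi'w\|\to0$. Hence $\|u\|\to0$, which proves (\ref{key}).

The {\em third step} joins the two half-lines. Let $k_\lambda$ be the
function on $\Gamma$ equal to
$y(e^{\pm i\alpha}|t|,e^{\mp i\sigma}\lambda)/D(e^{\mp i\sigma}\lambda)$
for $\pm t\ge0$. It solves $Hk=\lambda k$ away from the origin,
$k_\lambda(0)=1$, and its $x$-derivative has the jump
\be \label{J}
J(\lambda)=k_\lambda'(0-)-k_\lambda'(0+)
=e^{i\sigma/2}M(e^{-i\sigma}\lambda)
 +e^{-i\sigma/2}M(e^{i\sigma}\lambda) \, .
\ee
Integration by parts shows that $v=R_D(\lambda)f$ satisfies
$v'(0+)-v'(0-)=(k_\lambda,f)$. Cancelling this jump with a multiple of
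$k_\lambda$ gives Krein's formula for $R(\lambda)=(H-\lambda)^{-1}$,
\be \label{krein}
R(\lambda)f=R_D(\lambda)f+r_f(\lambda)k_\lambda \, , \qquad
r_f(\lambda)=\frac{(k_\lambda,f)}{J(\lambda)}=(R(\lambda)f)(0) \, .
\ee
Integration by parts also gives
\be \label{green}
(\lambda-\lambda')(k_\lambda,k_{\lambda'})=J(\lambda')-J(\lambda) \, ,
\qquad (k_\lambda,k_\lambda)=-J'(\lambda) \, .
\ee

The functional relation of \cite{ddt} determines $J$. The functions
$y(z,\mu)$ and $y(e^{-2i\tau}z,e^{4i\tau}\mu)$ solve the same
equation, and by (\ref{asy}) their Wronskian is $2ie^{-i\tau}$.
Evaluated at $z=0$ and $\mu=-\lambda$, this reads
\[
e^{i\sigma/2}M(e^{-i\sigma}\lambda)
=iM(-\lambda)+\frac{2}{D(-\lambda)\Delta(\lambda)} \, , \qquad
\Delta(\lambda)=e^{i\tau}D(e^{-i\sigma}\lambda) \, .
\]
Put $\Delta^*(\lambda)=\overline{\Delta(\bar\lambda)}$ and add the
conjugate relation to obtain
\be \label{Jexact}
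J(\lambda)=\frac{2}{D(-\lambda)}
\left(\frac1{\Delta(\lambda)}+\frac1{\Delta^*(\lambda)}\right) .
\ee
The eigenvalues of $H$ are the zeros of the entire function
$\Delta\Delta^*J$, the Wronskian of the solutions which decay at the
two ends of $\Gamma$. They are real, since (\ref{prod}) gives
$|\Delta|\ne|\Delta^*|$ off the real axis. They are positive, since
(\ref{J}) and (\ref{energy}), with $\alpha=0$ and $\xi=1$, give $J>0$
for $\lambda\le0$. For $\lambda\ge0$ write
$\Delta=|\Delta|e^{i\vartheta}$ with $\vartheta(0)=\tau$. Then
\be \label{phase}
J=\frac{4\cos\vartheta}{D(-\lambda)|\Delta|} \, , \qquad
\frac{1}{C(1+\lambda)^2}\le\vartheta'
=\sum_j\frac{\mu_j\sin\sigma}{|\lambda-e^{i\sigma}\mu_j|^2}\le C \, .
\ee
Thus $\vartheta(E_n)=(n+\frac12)\pi$, the gaps $E_{n+1}-E_n$ are
bounded below, and $(-1)^nJ'(E_n)<0$. By (\ref{green}), the
$\cal PT$-invariant functions $\phi_n=|J'(E_n)|^{-1/2}k_{E_n}$ obey
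(\ref{dual}) with $s_n=(-1)^n$, and $\bk{\psi_n}f=s_n(\phi_n,f)$. By
(\ref{krein}), the principal part of $R(\lambda)f$ at $E_n$ is
$s_n(\phi_n,f)\phi_n/(E_n-\lambda)$.

Since $-e^{-i\sigma}=e^{4i\tau}$ and $4\tau\rho=2\pi/N$,
Eq.~(\ref{logD}) gives
\be \label{logDelta}
\log[D(-\lambda)\Delta(\lambda)]
=b(1+e^{2\pi i/N})|\lambda|^\rho+O(\log|\lambda|)
\ee
for large $\lambda\in\Lambda$. With $\gamma=b\cos^2(\pi/N)$, it
follows from (\ref{Jexact}) and (\ref{phase}) that
\be \label{balance}
|J(\lambda)|\le C|\lambda|^Ke^{-2\gamma|\lambda|^\rho} \, , \qquad
\log\phi_n(0)=\gamma E_n^\rho+O(\log E_n) \, ,
\ee
for large $\lambda\in\Lambda$ and large $n$. The proof depends on the
same constant $\gamma$ appearing in both estimates.

A rough bound in the whole plane is also needed. By (\ref{krein}),
$H^{-1}$ differs from $R_D(0)$ by an operator of rank one, so its
singular values $\varsigma_j$ are $O(j^{-1/\rho})$. With
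$\Pi(\lambda)=\prod_n(1-\lambda/E_n)$, the resolvent inequality for
trace class operators \cite[Theorem V.5.1]{gk} states that
\be \label{carleman}
\|\Pi(\lambda)(1-\lambda H^{-1})^{-1}\|
\le\prod_j(1+|\lambda|\varsigma_j) \, .
\ee
Now $R(\lambda)=H^{-1}(1-\lambda H^{-1})^{-1}$, and
$f\mapsto(H^{-1}f)(0)$ is a bounded functional. Hence
$(g,R(\lambda)f)$ and $r_f(\lambda)$, multiplied by $\Pi$, are entire
of order at most $\rho$. The same is true of any sum
$\sum a_n/(E_n-\lambda)$ with $\sum|a_n|<\infty$. By the minimum
modulus theorem for $\Pi$ \cite{levin}, for each $p>\rho$ all these
functions are $O(\exp|\lambda|^p)$ on a common sequence of circles
with radii tending to infinity.

The {\em fourth step} is to show that, if the sequence $(\phi_n,f)$ is
bounded, then
\be \label{rf}
|r_f(\lambda)|\le C|\lambda|^Ke^{\gamma|\lambda|^\rho}
\big(1+1/d(\lambda)\big)
\ee
for large $\lambda\in\Lambda$, where $d(\lambda)$ is the distance to
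the spectrum. Choose $\delta$ as in (\ref{key}) and put
\[
\beta=\sigma+2\tau-\delta=\frac{\pi}{2\rho}-\delta \, ,
\]
decreasing $\delta$ if necessary so that $\beta+\sigma\neq\pi$. On the
ray $\arg\lambda=\beta$, the norm of $k_\lambda$ is bounded, on the
right half of $\Gamma$ by (\ref{key}) and on the left half by
(\ref{outside}). Moreover $J\sim2\sqrt{-\lambda}$ there, by
(\ref{weyl}) and (\ref{J}). Hence $r_f$ is bounded on this ray and, by
conjugation, on $\arg\lambda=-\beta$. Let
$q(\lambda)=(1+\lambda)^{-L}e^{-\gamma\lambda^\rho}$, with $L$ so
large that $\sum q(E_n)\phi_n(0)<\infty$, as (\ref{balance}) permits.
The function
\[
q(\lambda)r_f(\lambda)
-\sum_n\frac{q(E_n)\,s_n(\phi_n,f)\,\phi_n(0)}{E_n-\lambda}
\]
is holomorphic in $|\arg\lambda|<\beta$ and continuous up to the
boundary. It is bounded on the boundary, where $\re\lambda^\rho\ge0$.
On a sequence of arcs tending to infinity it is $O(\exp|\lambda|^p)$,
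with $\rho<p<\pi/(2\beta)$. By the Phragm\'en--Lindel\"of theorem it
is bounded in the sector, and (\ref{rf}) follows.

The {\em fifth step} completes the proof of (i). Let $(\phi_n,f)$ and
$(g,\phi_n)$ be square summable. The function
\be \label{Xi}
\Xi(\lambda)=(g,R(\lambda)f)
-\sum_n\frac{s_n(g,\phi_n)(\phi_n,f)}{E_n-\lambda}
\ee
is entire, of order at most $\rho<1$. According to (\ref{krein}),
\be \label{split}
(g,R(\lambda)f)=(g,R_D(\lambda)f)
 +J(\lambda)\,r_g(\lambda)\,r_f(\lambda) \, .
\ee
In the last term the exponentials of (\ref{balance}) and (\ref{rf})
cancel. Together with (\ref{RD}), this gives
$|\Xi|\le C|\lambda|^K(1+1/d)^2$ for large $\lambda\in\Lambda$. Apply
the maximum principle in discs about the $E_n$ whose radii are a small
multiple of $E_n^{-N/2}$. It shows that $\Xi$ is polynomially bounded
on the positive axis. On the negative axis $J\sim2|\lambda|^{1/2}$, so
(\ref{outside}) and (\ref{krein}) give
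$\|R(\lambda)\|=O(|\lambda|^{-1})$, and $\Xi\to0$. An entire function
of order less than one which is polynomially bounded on a line is a
polynomial, by the Phragm\'en--Lindel\"of theorem in the two
half-planes. Therefore $\Xi=0$.

Multiply (\ref{Xi}) by $-\lambda$ and let $\lambda\to-\infty$. The
resolvent bound and the density of the domain of $H$ imply
$-\lambda R(\lambda)f\to f$, and dominated convergence gives
$(g,f)=\sum s_n(g,\phi_n)(\phi_n,f)$. Replacing $g$ by
$e^{i\chi\sgn t}\bar g$ turns this into (\ref{parseval}).

For completeness, suppose that $(\phi_n,f)=0$ for all $n$. Then $r_f$
is entire of order at most $\rho$. It is bounded on the rays
$\arg\lambda=\pm\beta$ and tends to zero on the negative axis. The
angles between these three rays are less than $\pi/\rho$, so $r_f=0$.
For {\em every} $g$, the entire function $(g,R(\lambda)f)$ now equals
$(g,R_D(\lambda)f)$. It is polynomially bounded on the real axis and
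tends to zero at $-\infty$, so it vanishes. Hence $f=0$, and (i) is
proved.

We now turn to the Gram matrix. The following argument applies to any
complete sequence obeying (\ref{dual}), and it shows that (\ref{inv})
and (\ref{parseval}) are {\em equivalent}. The map
$a\mapsto\sum a_n\phi_n$ on finite sequences is closable, because the
domain of its adjoint contains the complete family $\psi_n$. Call its
closure $X$, and put $Y=\cP X\sS$. Then
\be
\sG=X^\dagger X \, , \quad \sS\sG\sS=Y^\dagger Y \, , \quad
(X^\dagger g)_n=\bk{\phi_n}g \, , \quad
(Y^\dagger f)_n=\bk{\psi_n}f \, ,
\ee
the adjoints being defined wherever these sequences are square
summable. Bi-orthonormality gives the inclusions
$X^{-1}\subset Y^\dagger$ and $Y\subset(X^\dagger)^{-1}$.
Eq.~(\ref{parseval}) states that $\bk gf=\bk{X^\dagger g}{Y^\dagger f}$,
which means that $Y^\dagger f$ lies in the domain of
$X^{\dagger\dagger}=X$ and $XY^\dagger f=f$. It is thus equivalent to
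\be \label{XY}
Y^\dagger=X^{-1} \, , \qquad\mbox{or}\qquad Y=(X^\dagger)^{-1} \, .
\ee
This implies $\sG^{-1}=X^{-1}(X^\dagger)^{-1}=Y^\dagger Y$, which is
(\ref{inv}). Conversely, if (\ref{inv}) holds, then $Y$ and its
extension $(X^\dagger)^{-1}$ both have the domain of $\sG^{-1/2}$, and
(\ref{XY}) follows.

For the finite sections, let $O_j$ be the orthogonal projector onto
the span of $\phi_0,\ldots,\phi_j$. For $n\le j$ one has
$O_j\psi_n=\sum_{m\le j}(\sG_{[j]}^{-1})_{mn}\phi_m$. By completeness,
\[
(\sG_{[j]}^{-1})_{mn}=\bk{\psi_m}{O_j\psi_n}
\to\bk{\psi_m}{\psi_n}=s_ms_n\sG_{mn} \, ,
\]
which finishes the proof of (ii).

To obtain (iii), put $\eta=YY^\dagger$. Then $\eta\phi_n=\psi_n$, and
(\ref{XY}) gives $\cP\eta\cP=XX^\dagger=\eta^{-1}$. It also shows that
the span of the $\phi_n$ is a core for $Y^\dagger$, and hence for
$\eta^{1/2}$, whose range is dense. The orthonormal vectors
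$\eta^{1/2}\phi_n$ are therefore complete. Let $\tilde\eta$ be any
positive self-adjoint operator with $\tilde\eta\phi_n=\psi_n$. Its
closed form agrees with that of $\eta$ on the core, and so extends it.
If $f$ is in the domain of $\tilde\eta^{1/2}$, then
$\bk{\psi_n}f=\bk{\tilde\eta^{1/2}\phi_n}{\tilde\eta^{1/2}f}$ is
square summable by Bessel's inequality. The two forms thus have the
same domain, and $\tilde\eta=\eta$. Only (\ref{XY}) was used here, so
(\ref{inv}) fails for every complete sequence which is not of the
first type.

It remains to prove (iv). If $\xi$ is a fixed smooth cutoff equal to
one near the origin, then $k_\lambda=\xi-R_D(\lambda)(H-\lambda)\xi$.
Hence $\|k_{E_n}\|\le CE_n^K$ by (\ref{RD}), while
$\|k_{E_n}\|\ge1/(CE_n)$ by (\ref{point}). Since
$\sG_{nn}=\phi_n(0)^2\|k_{E_n}\|^2$, Eq.~(\ref{balance}) gives
$\log\sG_{nn}=2\gamma E_n^\rho+O(\log E_n)$. The imaginary part of
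(\ref{logDelta}) gives $\pi n=b\sin(2\pi/N)E_n^\rho+O(\log E_n)$, and
the stated rate follows. The number $\sG_{nn}=\|\phi_n\|\|\psi_n\|$ is
the norm of the $n$th spectral projector, which would be bounded for a
basis. For $N=3$ the rate is $\pi/\sqrt3$, the value found by Henry
\cite{henry}.

Now take $N=3$ on the real line, where $\sigma=\tau=\pi/5$. Fix $n$,
put $a_m=s_ms_n\sG_{mn}$, and suppose that the norms $\|a_m\phi_m\|$
of the terms of (\ref{series}) are polynomially bounded in $m$. The
ray $\arg x=-\pi/8$ corresponds to $\alpha=-\pi/40$, for which
$\mu=e^{-i\sigma}E_m$ lies outside $\Sigma_\alpha$.
Eqs.~(\ref{outside}) and (\ref{point}), with the bounds on
$\|k_{E_m}\|$ just obtained, give
\[
|\phi_m(x)|\le CE_m^K(1+|x|)^3\|\phi_m\|
\]
on this ray and on the positive axis. By the maximum principle the
bound holds in the sector between them. For a large integer $L$, the
series $h=\sum a_mE_m^{-L}\phi_m$ then converges in $L^2(\mathbb R)$,
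and in the sector it converges to a holomorphic function of polynomial
growth. By completeness $h=H^{-L}\psi_n$. As a solution of a linear
differential equation with entire data, $h$ is entire. It agrees with
the series on the positive axis, and hence in the sector. Cauchy's
estimates now show that $\psi_n=H^Lh$ is polynomially bounded on the
ray $\arg x=-\pi/9$. However, $\psi_n(x)=s_n\phi_n(-x)$ is a multiple
of $y(e^{-i\pi/10}x,e^{i\sigma}E_n)$. By (\ref{asy}) it grows
exponentially on that ray, because $\tau<\pi/10+\pi/9<3\tau$. This
contradiction shows that the terms of (\ref{series}) are not even
polynomially bounded.

Statements (i)--(iii) also hold for $p^2+ix^N$ on the real line, for
every odd $N\ge3$, and for these operators the proof is much shorter.
Their eigenvalues are positive and algebraically simple, with
$s_n=(-1)^n$, and their domain is that of $p^2+|x|^N$ (see
\cite{ramond}; reality is due to Shin). The singular values of
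$H^{-1}$ are thus $O(j^{-1/\rho})$, and $\Xi$ has order less than one
by (\ref{carleman}). As $H$ is accretive,
$\|R(\lambda)\|\le1/|\re\lambda|$ for $\re\lambda<0$. So $\Xi$ is
bounded on the line $\re\lambda=-1$ and tends to zero at $-\infty$,
which forces $\Xi=0$. If all $(\phi_n,f)$ vanish, this holds for every
$g$ and gives completeness. The rest of the argument is unchanged.

As a result, the sign rule for the inverse of the Gram matrix holds
for all the oscillators (\ref{ham}), although their eigenstates do not
form a basis. The operator $\cal C$ of Bender, Brody and Jones
\cite{bbj} exists for each of them: ${\cal C}=\cP\eta$ satisfies
${\cal C}\phi_n=(-1)^n\phi_n$ and ${\cal C}^2=1$ on its domain, and it
is the only such operator for which $\cP{\cal C}$ is positive and
self-adjoint. Both $\eta$ and $\eta^{-1}$ are unbounded, by (iii) and
(iv), in agreement with the absence of a bounded similarity to a
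Hermitian Hamiltonian \cite{sk}. The conjecture of \cite{bk} for
Hamiltonians outside these two families is not decided here.

\end{document}
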